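\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\OO{{\mathcal{O}}}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{An addition theorem for curves of projective dimension one and the sharpness of the du Plessis--Wall bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Du Plessis and Wall bounded the total Tjurina number of a reduced plane curve in terms of its degree $d$ and the minimal degree $r$ of a Jacobian relation. We prove that their bound is attained for every pair with $d/2\le r\le d-1$, as conjectured by Dimca and Sticlaru. The curves are explicit unions of lines and conics, obtained by iterating an addition theorem for logarithmic derivation modules of projective dimension one. We also extend the range in which the bound is known to be attained by line arrangements from $r\le \frac23(d-1)$ to $r\le\frac56(d-1)$.
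\end{abstract}

\section{Introduction}

Let $S=\C[x,y,z]$ and let $C:f=0$ be a reduced curve of degree $d$ in $\PP^2$. Its \textbf{logarithmic derivation module} is
$$
D(C):=\{\theta\in\Der S\mid \theta(f)\in Sf\}=S\theta_E\oplus D_0(C),
$$
where $\theta_E$ is the Euler derivation and $D_0(C):=\{\theta\mid\theta(f)=0\}$. A derivation is graded by the degree of its coefficients. The module $D_0(C)$ is reflexive of rank two, so either it is free, and then $C$ is called \textbf{free}, or it has projective dimension one. Let $r(C)$ be the least degree of a non-zero element of $D_0(C)$, and let $\tau(C)$ be the \textbf{total Tjurina number} of $C$. These two invariants are related as follows.

\begin{theorem}[du Plessis--Wall, \cite{dPW}]
Let $r=r(C)$. Then $\tau(C)\le (d-1)^2-r(d-1-r)$. If $r\ge d/2$, then moreover
$$
\tau(C)\le\tau_{\max}(d,r):=(d-1)^2-r(d-1-r)-\binom{2r-d+2}{2}.
$$
\label{dPW}
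\end{theorem}

For $r<d/2$, the first bound is attained exactly by the free curves, and every such $r$ occurs (\cite{dPW}, \cite{DS2}). For $r\ge d/2$, a curve with $r(C)=r$ and $\tau(C)=\tau_{\max}(d,r)$ is called a \textbf{maximal Tjurina curve of type $(d,r)$}. Since $r(C)\le d-1$ always holds, the sharpness of Theorem \ref{dPW} is the first part of the following conjecture.

\begin{conj}[Dimca--Sticlaru, \cite{DS3}; see also \S6 of \cite{D}]
Let $d\ge3$.
\begin{itemize}
\item[(1)] Maximal Tjurina curves of type $(d,r)$ exist for all $d/2\le r\le d-1$.
\item[(2)] Maximal Tjurina line arrangements of type $(d,r)$ exist for all $d/2\le r\le d-2$.
\end{itemize}
\label{conj}
\end{conj}

For $r=d-1$, the irreducible curves with $\binom{d-1}{2}$ nodes are maximal Tjurina (\cite{DS3}). The conjecture is also known for $d\le 11$, for $r\le\frac23(d-1)$, and for some small fixed values of $d-r$; see \cite{DS3} and \cite{ADS}. To our knowledge, the remaining cases have stayed open.

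Our approach shares its theme with Abe's article \cite{A}. Terao's addition theorem (\cite{T}) produces a free arrangement from a free one. Abe showed that an addition can still be controlled when it leads to projective dimension one: the degree of Terao's polynomial $B$ tells where the new generators appear, and they are lifted through the Euler restriction. We perform additions repeatedly, inside a class of curves of projective dimension one, and we add conics as well as lines. The class is the following.

\begin{define}
Let $n\ge1$. A reduced curve $C$ of degree $d\ge 2n$ is \textbf{$n$-extremal} if
$$
r(C)\ge d-1-n\quad\mbox{and}\quad \tau(C)=\binom{d-1}{2}+n(d-n).
$$
\label{extremal}
\end{define}

For $d\ge 2n+2$, these are exactly the maximal Tjurina curves of type $(d,d-1-n)$; see Proposition \ref{resolution}. Our addition theorem keeps $n$ fixed and increases $d$.

\begin{theorem}
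Let $C'$ be an $n$-extremal curve of degree $d'$, and let $Q$ be a line or a smooth conic which is not contained in $C'$. Put $e:=\deg Q$, $C:=C'\cup Q$, $d:=d'+e$ and $r:=d-1-n$. Assume that all singularities of $C'$ and $C$ are quasi-homogeneous, and that the set $C'\cap Q$ has cardinality
\begin{equation}
|C'\cap Q|=e(d'-n)+1.
\label{count}
\end{equation}
Then $C$ is $n$-extremal, and $D_0(C)$ has a minimal free resolution
\begin{equation}
0\rightarrow S[-r-1]^{d-2n-1}\rightarrow S[-r]^{d-2n+1}\rightarrow D_0(C)\rightarrow0.
\label{res}
\end{equation}
\label{addition}
\end{theorem}

For line arrangements, this is essentially the extension step in \cite{AFV} and \cite{ADS}. Exact sequences for the addition of a conic were used to study freeness in \cite{ST} and \cite{STY}; see also \cite{M}.

The difficulty is to find, for each $n$, an infinite sequence of curves $Q$ satisfying (\ref{count}). Lines from a pencil are soon exhausted, because the base point acquires too large a multiplicity. We use instead conics tangent to four fixed lines, a family without base points. Put $c_j:=2^j+2^{-j}$.

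\begin{theorem}
For all $n\ge1$ and $m\ge0$, the curve $C_{n,m}$ of degree $2n+2m$ defined by
$$
z\prod_{i=0}^{n-1}(x-c_iz)\prod_{j=0}^{n-2}(y-c_jz)\prod_{l=1}^{m}\bigl(x^2-c_{2l-1}xy+y^2+(c_{2l-1}^2-4)z^2\bigr)=0
$$
is $n$-extremal, and so is its union with a general line $y=bz$.

Consequently, for all $d/2\le r\le d-2$ there is a maximal Tjurina curve of type $(d,r)$ which is a union of lines and smooth conics defined over $\Q$. In particular, Conjecture \ref{conj} (1) is true.
\label{main}
\end{theorem}

Conics tangent to the sides of a square are classical. For instance, they are components of the Chebyshev curves studied in \cite{DS1}. What matters here is the way they meet each other on the lines of a grid.

We do not prove Conjecture \ref{conj} (2) in full, but we obtain it in a larger range than before.

\begin{theorem}
If $d/2\le r\le\frac56(d-1)$, then there is a maximal Tjurina line arrangement of type $(d,r)$ defined over $\Q$.
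\label{lines}
\end{theorem}

The article is organized as follows. In \S2 we recall some facts on singularities and on the Euler restriction. In \S3 we count the minimal generators of $D_0(C)$ and prove Theorem \ref{addition}. In \S4 we prove Theorems \ref{main} and \ref{lines} and give examples.

\section{Preliminaries}

We write $\mu_p$ for the Milnor number at a point $p$, and $\mu(C)$ for the sum of these numbers. If all singularities of $C$ are quasi-homogeneous, then $\tau(C)=\mu(C)$. The following singularities are quasi-homogeneous (see \cite{W}):
\begin{itemize}
\item a union of concurrent lines;
\item an ordinary point of multiplicity at most four;
\item two smooth branches with contact of order two (type $A_3$), possibly together with a third smooth branch transversal to them (type $D_6$).
\end{itemize}

\begin{lemma}
Let $Q$ be a smooth curve of degree $e$ not contained in a reduced curve $C'$ of degree $d'$. Then
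$$
\mu(C'\cup Q)=\mu(C')+2ed'-|C'\cap Q|.
$$
\label{milnor}
\end{lemma}

\noindent
\textbf{Proof}.
At each $p\in C'\cap Q$ we have $\mu_p(C'\cup Q)=\mu_p(C')+\mu_p(Q)+2(C'\cdot Q)_p-1$ (see \cite{W}), and $\mu_p(Q)=0$. Sum over $p$ and use B\'ezout's theorem. \owari
\medskip

From now on we identify $D_0(C)$ with $D(C)/S\theta_E$. The next lemma is the Euler exact sequence in the form that we need.

\begin{lemma}
Let $Q:g=0$ be a line or a smooth conic, of degree $e$, not contained in a reduced curve $C'$. Let $C=C'\cup Q$ and $k=|C'\cap Q|$. Then for each $j\ge0$ there is an exact sequence
$$
0\rightarrow D_0(C')_{j-e}\stackrel{\cdot g}{\longrightarrow}D_0(C)_j\stackrel{\rho}{\longrightarrow}H^0\bigl(\PP^1,\OO_{\PP^1}(2+e(j-1)-k)\bigr).
$$
\label{euler}
\end{lemma}

\noindent
\textbf{Proof}.
An element $\theta\in D(C)_j$ defines a section of $T_{\PP^2}(j-1)$ which is tangent to $Q$. Its restriction $\rho(\theta)$ to $Q\simeq\PP^1$ is a section of the line bundle $T_Q(j-1)$, of degree $2+e(j-1)$. A vector field tangent to a reduced plane curve vanishes at every singular point, since the singular points are isolated and preserved by its flow. Hence $\rho(\theta)$ vanishes at the $k$ points of $C'\cap Q$. This defines the map $\rho$, which kills $S\theta_E$ and $gD(C')$.

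Assume that $\rho(\theta)=0$. By the Euler sequence of $\PP^2$ restricted to $Q$, we have $\theta|_Q=h\theta_E|_Q$ for some $h\in H^0(\OO_Q(j-1))$. We can lift $h$ to $S_{j-1}$, and then $\theta=h\theta_E+g\theta'$ with $\theta'\in\Der S$. Since $g$ is coprime to the equation of $C'$, we have $\theta'\in D(C')$. Finally, $g\theta'\in S\theta_E$ implies $\theta'\in S\theta_E$, so the first map is injective. \owari
\medskip

Let $\E$ be the sheaf on $\PP^2$ associated with $D_0(C)$. It is locally free of rank two, and $H^0(\E(j))=D_0(C)_j$. There is an exact sequence
$$
0\rightarrow\E\rightarrow\OO_{\PP^2}^3\rightarrow\OO_{\PP^2}(d-1)\rightarrow\OO_\Sigma\rightarrow0,
$$
where the Jacobian scheme $\Sigma$ has length $\tau(C)$. Therefore
\begin{equation}
\chi(\E(j))=3\binom{j+2}{2}-\binom{j+d+1}{2}+\tau(C).
\label{chi}
\end{equation}
Also $\E^\vee\simeq\E(d-1)$, so Serre duality gives
\begin{equation}
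h^2(\E(j))=\dim D_0(C)_{d-4-j}.
\label{serre}
\end{equation}

\section{Minimal generators and the addition theorem}

First we determine the resolution of an $n$-extremal curve. For maximal Tjurina curves it is due to Dimca and Sticlaru \cite{DS3}. We include a proof, because Definition \ref{extremal} assumes only an inequality for $r(C)$.

\begin{prop}
Let $C$ be $n$-extremal of degree $d\ge2n+1$, and let $r=d-1-n$. Then $r(C)=r$, and $D_0(C)$ has the minimal free resolution (\ref{res}). For $d\ge 2n+2$, a curve of degree $d$ is $n$-extremal if and only if it is a maximal Tjurina curve of type $(d,r)$.
\label{resolution}
\end{prop}

\noindent
\textbf{Proof}.
Substituting the value of $\tau(C)$ into (\ref{chi}), we find
$$
\chi(\E(r-1))=0,\qquad\chi(\E(r))=d-2n+1.
$$
By assumption $D_0(C)_j=0$ for $j<r$. If $j\ge r-2$, then $d-4-j\le n-1<r$, so $h^2(\E(j))=0$ by (\ref{serre}). Hence $h^1(\E(r-1))=0$ and $h^2(\E(r-2))=0$, that is, $\E$ is $r$-regular in the sense of Castelnuovo and Mumford.

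Thus $D_0(C)=\bigoplus_jH^0(\E(j))$ is an $r$-regular module which vanishes in degrees less than $r$. So it is generated in degree $r$ and its minimal free resolution is linear. The number of generators is $h^0(\E(r))=\chi(\E(r))=d-2n+1$. Since $D_0(C)$ has rank two and projective dimension at most one, we obtain (\ref{res}), and $r(C)=r$.

The last assertion follows, because $d\ge2n+2$ means $r\ge d/2$, and
$$
\tau_{\max}(d,r)=(d-1)^2-n(d-1-n)-\binom{d-2n}{2}=\binom{d-1}{2}+n(d-n).
$$
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{addition}}.
By (\ref{count}) and $e\in\{1,2\}$, the line bundle in Lemma \ref{euler} has degree $e-1$ for $j=r$, and degree $-1$ for $j=r-1$. Since $C'$ is $n$-extremal,
$$
D_0(C')_{r-1-e}=D_0(C')_{d'-2-n}=0.
$$
Hence Lemma \ref{euler} gives $D_0(C)_{r-1}=0$, so $r(C)\ge r$. By quasi-homogeneity, Lemma \ref{milnor} and (\ref{count}),
$$
\tau(C)=\binom{d'-1}{2}+n(d'-n)+ed'+en-1=\binom{d-1}{2}+n(d-n),
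$$
where we used $e\in\{1,2\}$ again. Thus $C$ is $n$-extremal, and Proposition \ref{resolution} gives (\ref{res}). \owari
\medskip

When $d'>2n$, comparing dimensions in Lemma \ref{euler} shows that $\rho$ is surjective in degree $r$. So, as in \cite{A}, a minimal set of generators of $D_0(C)$ consists of $g$ times the generators of $D_0(C')$ together with $e$ derivations lifted from $Q$.

Both of our constructions start from a grid.

\begin{lemma}
Let $C$ be the union of the line $z=0$, $n$ distinct lines $x=a_iz$ and $n-1$ distinct lines $y=b_jz$. Then $C$ is $n$-extremal.
\label{grid}
\end{lemma}

\noindent
\textbf{Proof}.
Modulo $S\theta_E$, we may assume that $\theta\in D(C)$ satisfies $\theta(z)=0$. Then $\prod(x-a_iz)$ divides $\theta(x)$, and $\prod(y-b_jz)$ divides $\theta(y)$. So $r(C)\ge n-1$. The two points $[0:1:0]$ and $[1:0:0]$ and the affine nodes give
$$
\tau(C)=n^2+(n-1)^2+n(n-1)=\binom{2n-1}{2}+n^2,
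$$
as required for $d=2n$. \owari

\section{Proof of main results}

In this section we use the affine coordinates $(x,y)$ of the chart $z=1$. The lines $x=a$ are called vertical, and the lines $y=b$ horizontal. For integers $a,b$, let $[a,b]$ be the set of integers $i$ with $a\le i\le b$.

For an odd integer $s\ge1$, let $Q_s$ be the conic
$$
x^2-c_sxy+y^2+(c_s^2-4)z^2=0.
$$
It is smooth since $c_s>2$. We use the classical identity
\begin{equation}
w^2-xyw+x^2+y^2-4=\Bigl(w-tu-\frac1{tu}\Bigr)\Bigl(w-\frac tu-\frac ut\Bigr),
\label{fricke}
\end{equation}
valid for $x=t+t^{-1}$ and $y=u+u^{-1}$. Taking $tu=2^s$, we obtain an isomorphism
$$
P_s:\PP^1\rightarrow Q_s,\qquad P_s(t)=[\,t^2+1:2^{-s}t^2+2^s:t\,].
$$

\begin{lemma}
Let $s,s'$ be distinct positive odd integers and let $i\ge0$.
\begin{itemize}
\item[(1)] $Q_s$ meets the line $z=0$ at $t=0$ and $t=\infty$.
\item[(2)] $Q_s$ meets the line $x=c_i$ at $t=2^{\pm i}$, and the line $y=c_i$ at $t=2^{s\pm i}$.
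\item[(3)] $Q_s$ meets $Q_{s'}$ transversally at the four affine points $t=\pm2^{(s\pm s')/2}$.
\item[(4)] No point lies on three of the conics.
\end{itemize}
\label{conics}
\end{lemma}

\noindent
\textbf{Proof}.
(1) and (2) follow from the formula for $P_s$. By (\ref{fricke}), an affine point $P_s(t)$ lies on $Q_{s'}$ if and only if $2^{-s}t^2+2^st^{-2}=c_{s'}$, that is, $t^2=2^{s\pm s'}$. This gives four distinct points. By B\'ezout's theorem they are all the intersection points, and they are transversal. Finally, (4) follows from (3) and the fact that (\ref{fricke}) is quadratic in $w$. \owari

\begin{lemma}
All singularities of $C_{n,m}$ are quasi-homogeneous.
\label{qh}
\end{lemma}

\noindent
\textbf{Proof}.
The conics do not pass through $[1:0:0]$ or $[0:1:0]$, so only lines meet at these points. By Lemma \ref{conics} (1) and (3), the other singular points on $z=0$ are nodes.

An affine point lies on at most one vertical line, one horizontal line and two conics. By Lemma \ref{conics}, these branches are pairwise transversal, except that $Q_s$ is tangent to $x=c_0$ at $P_s(1)$ and to $y=c_0$ at $P_s(2^s)$. By Lemma \ref{conics} (3), no second conic passes through either of these two points. Hence every affine singular point is an ordinary point of multiplicity at most four, or has type $A_3$ or $D_6$. \owari
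\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
Fix $n$ and argue by induction on $m$. The case $m=0$ is Lemma \ref{grid}. Assume that $C'=C_{n,m}$ is $n$-extremal, and let $s=2m+1$. Then $C_{n,m+1}=C'\cup Q_s$ and $d':=\deg C'=2n+s-1$.

Let us count $C'\cap Q_s$ with Lemma \ref{conics}.
\begin{itemize}
\item The vertical lines give the points $t=2^i$ with $i\in[1-n,n-1]$.
\item The horizontal lines give the points $t=2^i$ with $i\in[s-n+2,s+n-2]$.
\item The conics $Q_1,Q_3,\ldots,Q_{s-2}$ give the points $t=\pm2^i$ with $i\in[1,s-1]$.
\item The line $z=0$ gives the points $t=0,\infty$.
\end{itemize}
The union of the three intervals is $[1-n,s+n-2]$. This holds also for $n=1$, when the second interval is empty. So there are $s+2n-2$ positive values of $t$ and $s-1$ negative ones, and
$$
|C'\cap Q_s|=(s+2n-2)+(s-1)+2=2(d'-n)+1.
$$
This is (\ref{count}). By Lemma \ref{qh} and Theorem \ref{addition}, $C_{n,m+1}$ is $n$-extremal.

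Next let $L$ be a general horizontal line, which we may take to be defined over $\Q$. It passes through $[1:0:0]$, where $C'=C_{n,m}$ consists of $n$ lines, and elsewhere it meets $C'$ transversally at smooth points. Hence $|C'\cap L|=d'-n+1$, and $C'\cup L$ has only quasi-homogeneous singularities. So $C'\cup L$ is $n$-extremal by Theorem \ref{addition}.

We have obtained $n$-extremal curves of every degree $d\ge2n$. Given $d/2\le r\le d-2$, put $n=d-1-r$. Then $n\ge1$ and $d\ge2n+2$, so Proposition \ref{resolution} shows that our curve of degree $d$ is maximal Tjurina of type $(d,r)$. Together with the case $r=d-1$ from \cite{DS3}, this proves Conjecture \ref{conj} (1). \owari

\begin{example}
The sextic $C_{2,1}$ is defined by
$$
z(x-2z)(2x-5z)(y-2z)(4x^2-10xy+4y^2+9z^2)=0.
$$
It has five nodes, a point $D_4$ at $[0:1:0]$, a point $A_3$ at $(2,5/2)$ and a point $D_6$ at $(5/2,2)$. Thus $\tau=18=\tau_{\max}(6,3)$, and $D_0(C_{2,1})$ has three generators of degree $3$ with one linear relation. Each further conic adds two generators and two relations. So $C_{2,m}$ is maximal Tjurina of type $(2m+4,2m+1)$ for all $m\ge1$.
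\end{example}

Now we turn to line arrangements, whose singularities are always quasi-homogeneous. Let $\A$ be an arrangement and $L\notin\A$ a line. If $m_p$ is the number of lines of $\A$ through $p$, then the degree of Terao's polynomial $B$ for the addition of $L$ is
$$
|\A|-|\A\cap L|=\sum_{p\in\A\cap L}(m_p-1),
$$
where $\A\cap L$ is the set of intersection points. Condition (\ref{count}) says that this degree is $n-1$. Let $w_\A(L)$ be the part of the sum coming from affine points, and call it the \textbf{weight} of $L$.

\begin{lemma}
Let $\A$ be an $n$-extremal arrangement containing the line $z=0$. Let $L_1,\ldots,L_{n-1}$ be parallel lines, in a direction not occurring in $\A$, with $w_\A(L_i)=n-i$. Then $\A\cup\{L_1,\ldots,L_i\}$ is $n$-extremal for every $i$.
\label{pencil}
\end{lemma}

\noindent
\textbf{Proof}.
The lines $L_1,\ldots,L_{i-1}$ do not change the weight of $L_i$, and the point at infinity of $L_i$ contributes $i-1$ to the sum. So the polynomial $B$ has degree $n-1$ at each step, and Theorem \ref{addition} applies. \owari
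\medskip

\noindent
\textbf{Proof of Theorem \ref{lines}}.
Put $n=d-1-r$. The assumptions mean that $2n+2\le d\le 6n+1$. By Proposition \ref{resolution}, it suffices to construct $n$-extremal arrangements of every cardinality in $[2n,6n+1]$. For $n=1$ we may add general lines to two given lines, so let $n\ge2$.

Let $\G$ consist of the line $z=0$, the lines $x=i$ for $i\in[0,n-1]$, and the lines $y=j$ for $j\in[0,n-2]$. It is $n$-extremal by Lemma \ref{grid}. We add $4(n-1)+5$ lines one at a time.
\medskip

\textbf{Step 1}. For $c\in[0,2n-3]$, the number of points of $[0,n-1]\times[0,n-2]$ on the line $x+y=c$ is
$$
N(c)=\min\{c+1,\ 2n-2-c\}.
$$
As $c$ runs over the even integers in $[0,2n-3]$, the number $N(c)$ takes each of the values $1,\ldots,n-1$ once. So by Lemma \ref{pencil} we can add, in a suitable order, the lines of
$$
\F_1:=\{\,x+y=2u\mid u\in[0,n-2]\,\}.
$$

\textbf{Step 2}. For $c\in\Z$, let $w(c)$ be the weight of the line $3x+y=2c$ with respect to $\G\cup\F_1$. We claim that $w$ takes all the values $1,\ldots,n-1$.

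Parametrize the line by $x=t$. It meets the vertical lines at $t\in I:=[0,n-1]$, and the lines of $\F_1$ at $t\in J:=[c-n+2,c]$. The integers $t$ at which it meets a horizontal line form the set
$$
K:=\{t\in\Z\mid 0\le 2c-3t\le n-2\}.
$$
Hence $w(c)=|I\cap J|+|K\cap(I\cup J)|$. Put $h:=\lfloor n/3\rfloor$.

Let $-n\le c<0$. Then $I$ is disjoint from both $J$ and $K$, and
$$
w(c)=|K\cap J|=|\{i\in\Z_{\ge0}\mid 3i\le n-2+c\}|.
$$
This takes all the values in $[0,h]$.

Let $0\le c\le2n-3$. Then $|I\cap J|=N(c)$, and $I\cup J$ is the interval $[\min\{0,c-n+2\},\max\{n-1,c\}]$, which contains $K$. So
$$
w(c)=N(c)+\epsilon(c),\qquad \epsilon(c):=|\{j\in[0,n-2]\mid j\equiv2c \bmod 3\}|.
$$
If $n\equiv1\bmod3$, then $\epsilon(c)=h$ for all $c$. Otherwise $\epsilon(c)=h$ unless $2c\equiv2-n\bmod3$. For $i\in[0,n-2]$, the two integers $c=i$ and $c=2n-3-i$ both have $N(c)=i+1$. They cannot both satisfy $2c\equiv2-n$, since their sum would then be congruent to $2-n$, whereas it is congruent to $-n$. So one of them has $w(c)=i+1+h$. This proves the claim.

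Choose one line of each weight $n-1,\ldots,1$, and call this set $\F_2$. By Lemma \ref{pencil} we can add its lines. Put $\F:=\F_1\cup\F_2$.
\medskip

\textbf{Step 3}. Define an involution $\iota$ preserving $\G$ by
$$
\iota(x,y)=(x,n-2-y)\ \mbox{ if $n$ is odd},\qquad \iota(x,y)=(n-1-x,y)\ \mbox{ if $n$ is even}.
$$
Each line of $\iota\F$ has an equation $x-y=b$ or $3x-y=b$ with $b$ an odd integer. We claim that an affine point lying on a line of $\F$ and on a line of $\iota\F$ lies on no third line of $\G\cup\F\cup\iota\F$.

Suppose it does. Applying $\iota$ if necessary, we may assume that the third line belongs to $\G\cup\F$. Then the point $(x,y)$ satisfies two of the conditions
$$
x\in\Z,\qquad y\in\Z,\qquad x+y\in2\Z,\qquad 3x+y\in2\Z,
$$
including one of the last two. In each case $x,y\in R$ and $x+y\in2R$, where $R$ is the ring of rational numbers with odd denominator. Then $x-y$ and $3x-y$ lie in $2R$, so neither is an odd integer. This contradiction proves the claim.

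By the claim, the presence of $\F$ does not change the weights of the lines of $\iota\F$. Their two directions are new. So, by Steps 1 and 2 and Lemma \ref{pencil}, we can add the lines of $\iota\F_1$ and then those of $\iota\F_2$.
\medskip

\textbf{Step 4}. We now have $6n-4$ lines. Each of the five directions other than the vertical one contains exactly $n-1$ of them. A general line in such a direction has weight zero, and its point at infinity contributes $n-1$. By Theorem \ref{addition} we can add one such line, defined over $\Q$, in each of the five directions. This brings the total to $6n+1$, and every intermediate arrangement is $n$-extremal. \owari

\begin{example}
For $n=3$, Steps 1--3 add to $\G$ the lines
$$
x+y=2,\,0;\qquad 3x+y=0,\,-2;\qquad x-y=1,\,-1;\qquad 3x-y=-1,\,-3,
$$
in this order. The resulting arrangement of $14$ lines has three quadruple points and eleven triple points. Thus $\tau=\binom{14}{2}+3\cdot3+11=111=\tau_{\max}(14,10)$.
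\end{example}

Each direction can be used for at most $n$ lines, and our construction has only six directions. This is the reason for the factor $\frac56$, and it leaves the following part of Conjecture \ref{conj} (2) open.

\begin{problem}
For every $n$, is there an $n$-extremal line arrangement of each cardinality $d>6n+1$? Can it be reached from a free arrangement by repeated use of Theorem \ref{addition}?
\end{problem}

\end{document}
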